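# A Black Hole inside Causal Dark Matter and the Origin of the Baryonic Tully-Fisher Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an action for dark matter in unmodified General Relativity from which the baryonic Tully-Fisher relation follows. The matter has no direct coupling to baryons. In every state it obeys the dominant, weak, null and strong energy conditions, and its waves are no faster than light. For small $a_0M_b$ we classify the static spherical black holes with a regular horizon and a dust halo. These are solutions of the full nonlinear equations. For a given horizon radius the only freedom is the radius at which the halo ends, and inside that radius the rotation curve does not depend on it. The curve is $v^2=GM_b/r+\sqrt{GM_ba_0}$, with controlled errors, so it flattens at $v^4=GM_ba_0$. Halos of finite extent are asymptotically flat, and all the solutions are linearly stable to radial perturbations.

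## 1 Introduction

Far from the centre of a galaxy the orbital speed tends to a constant $v_f$. This constant is fixed by the baryonic mass alone, through the baryonic Tully-Fisher relation $v_f^4=GM_ba_0$, where $a_0\approx1.2\times10^{-10}\,\mathrm{m/s^2}$ [1,2]. Modified dynamics builds the relation into the force law [3]. A dark matter theory has to explain why the halo is so closely tied to the baryons.

Haddad and Haddad [4] modelled a galaxy by a black hole containing all its baryons. To first order in a derivative expansion they found a metric with a regular horizon, a source obeying the four energy conditions, and the curve $v^2=GM_b/r+ar$ with $a$ constant. The curve is imposed, and the source is read off from the metric. The curve is also flat only near its minimum, and the space-time is not asymptotically flat.

Exact black holes in halos were obtained later [5,6]. Their violation of the dominant energy condition near the horizon can be removed by an inner cutoff [7]. Recent work adds radial pressure [8] or starts from an observed rotation curve [9]. In all these models the halo profile is an input, so none predicts the Tully-Fisher relation.

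Theories that do predict it usually change the gravitational sector [10–12], where causality and positivity of energy are well-known difficulties [13], or add a force between baryons and dark matter [14]. The closest exception is dipolar dark matter [15]. It interacts with baryons only gravitationally, but needs an additional hypothesis of weak clustering.

We ask for a single matter action with the following properties:

1. It is minimally coupled to Einstein gravity and has no direct coupling to baryons.
2. It is causal and obeys the four energy conditions in every state.
3. It admits black holes with a regular horizon and a radially stable halo of finite mass.
4. Every such halo has a flat rotation curve with $v_f^4=GM_ba_0$.

We construct one. To our knowledge no earlier model has been shown to have all four properties.

Several ingredients are borrowed. The action is a variant of the perfect string fluid [16], with flux lines that end on the particles. The balance between repulsion and self-gravity is that of Majumdar-Papapetrou dust [17]. In our dust phase the static equations are, after a Legendre transform, those of a generalized aether at rest [10]; the link between aether and charged dust is noted in [18]. The mechanism of Sec. 2.4 is therefore a form of the one in [10,15]. An aether at rest cannot be continued to a regular horizon (see [19] for the quadratic theory). What is new here is an equation of state that reaches the horizon while keeping property 2, together with the classification and stability of its black holes.

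Sec. 2 defines the matter and derives the force law. Sec. 3 contains the main result and its proof. Sec. 4 discusses the result and its limits. The longer estimates are in the appendices. We set $G=c=1$.

## 2 The Dark Matter and the Force inside Galaxies

### 2.1 The Action

From three scalar fields form the two-form $B=q\,dX^1\wedge dX^2$, and define

$$D^2=\tfrac12B_{ab}B^{ab},\qquad n^2=\tfrac16(dB)_{abc}(dB)^{abc}.$$

The current $*dB/4\pi$ is identically conserved. It is the dark rest-mass current, with density $n/4\pi$. The quantity $D$ is a flux density and has the dimension of an acceleration. By a state of the matter we mean a pair $n>0$, $D>0$. The action is

$$I=\int\left(\frac{R}{16\pi}-\frac{U(n,D)}{4\pi}\right)dV+I_{\rm baryons}.\tag{2.1}$$

The theory has two universal constants, $a_0>0$ and a pure number $k\ge7$. Put

$$K=k+1,\quad D_0=\tfrac32ka_0,\quad s=\frac D{D_0},\quad \nu(D)=\frac{kD^2}{1+s},\quad w(D)=\frac{kD^2-\nu}{2}.$$

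The equation of state is

$$U=\begin{cases}\dfrac{KD^2}{2}+\dfrac{n^2}{2\nu}, & n\le\nu\quad\text{(stiff phase)},\\[2mm] n+\dfrac{D^2}{2}+w, & n\ge\nu\quad\text{(dust phase)}.\end{cases}\tag{2.2}$$

A subscript $n$ or $D$ denotes a derivative. The function $U$ is $C^1$, with

$$\mu\equiv U_n=\min(n/\nu,1),\qquad \tau\equiv U_D=KD-\tfrac12\mu^2\nu_D=D+\mu^2\gamma+(1-\mu^2)kD.\tag{2.3}$$

Here

$$\gamma(D)\equiv w_D=\frac{D^2}{a_0}\,\frac{1+2s/3}{(1+s)^2},\qquad \nu_D=kD\,\frac{2+s}{(1+s)^2}\le kD_0.\tag{2.4}$$

We shall also need

$$\gamma_D=k\left[1-\frac1{(1+s)^3}\right],\qquad \ell\equiv\frac{D\gamma_D}{\gamma}=1+\frac{3+s}{(1+s)(3+2s)}.$$

Thus $1<\ell\le2$ always, and $\ell\ge7/5$ for $s\le1$. Also $\gamma\le kD$ and $2w\le D\gamma$.

The second variation of $U$ is

$$\delta\mu\,\delta n+\delta\tau\,\delta D=\nu\,\delta\mu^2+J\,\delta D^2,\qquad J=1+\mu^2\gamma_D+(1-\mu^2)k,\tag{2.5}$$

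where $\delta\mu^2$ means $(\delta\mu)^2$. In the stiff phase $\delta\mu=(\delta n-\mu\nu_D\delta D)/\nu$, and in the dust phase $\delta\mu=0$. So $U$ is convex.

### 2.2 Energy Conditions and Causality

In the rest frame, $n$ varies inversely with volume and $D$ inversely with the area transverse to the flux. Varying the metric therefore gives a diagonal stress tensor:

$$4\pi\rho=U=\mu n+\Pi,\qquad 4\pi P_\parallel=-\Pi,\qquad 4\pi P_\perp=D\tau-\Pi\equiv\Pi_\perp ,$$

where

$$\Pi=\tfrac12D^2+\mu^2w+\tfrac12(1-\mu^2)kD^2,\qquad \Pi_\perp=\Pi+\mu^2(D\gamma-2w).$$

Both $\Pi$ and $\Pi_\perp$ are positive. Hence $\rho\ge|P_\parallel|$, $P_\perp>0$ and $\rho+P_\parallel+2P_\perp>0$. Since $\mu n\ge\mu^2\nu$ in both phases,

$$4\pi(\rho-P_\perp)=\mu n-\mu^2(D\gamma-2w)\ge\mu^2D(kD-\gamma)\ge0 .$$

All four energy conditions therefore hold in every state. Appendix A shows that every squared wave speed lies in $[0,1]$, for all directions of propagation.

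### 2.3 The Einstein Equations

In spherical symmetry $B=q\sin\theta\,d\theta\wedge d\phi$, so $D=q/r^2$. We write

$$ds^2=-N^2dt^2+\frac{dr^2}{y^2}+r^2d\Omega^2,\qquad y^2=1-\frac{2m}r,\qquad N=Sy.$$

A prime denotes $\partial_r$. For a static solution $n=y|q'|/r^2$, and varying $q$ gives

$$(N\mu\,\mathrm{sgn}\,q')'=S\tau.\tag{2.6}$$

The equations for $X^1,X^2$ hold by symmetry. Let $g=yN'/N$ be the acceleration of a static observer. For $q'>0$, (2.6) and the definition of $n$ become

$$y\mu'=\tau-\mu g,\qquad yq'=r^2n.\tag{2.7}$$

Outside the baryons the Einstein equations are

$$m'=r^2(\mu n+\Pi),\qquad \frac{S'}S=\frac{r\mu n}{y^2},\qquad g=\frac{m-r^3\Pi}{r^2y}.\tag{2.8}$$

The third relation follows from the first two, and the angular equation follows from the Bianchi identity. We also use the $tt$ Ricci equation, now including baryons:

$$y(r^2Ng)'=r^2N(\mu n+2\Pi_\perp)+N\sigma,\qquad \sigma=4\pi r^2(\rho+P_r+2P_\perp)_{\rm baryons}.\tag{2.9}$$

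The speed of a circular orbit, measured by a static observer, is given by $v^2=rN'/N=rg/y$.

We take $m,S,q$ to be locally Lipschitz, so there are no surface layers. Then $\mu$ is $C^1$ by (2.7). Since $\mu\le1$, we have $\mu'=0$ wherever $\mu=1$.

### 2.4 The Baryonic Tully-Fisher Relation

In a dust zone $\mu=1$, and (2.7) gives $g=D+\gamma(D)$. Insert this in (2.9) and use $y(r^2D)'=r^2n$. The dark density cancels. With $\mathcal M\equiv r^2\gamma(D)$ we obtain the exact relations

$$g=D+\frac{\mathcal M}{r^2},\qquad y\mathcal M'=\sigma-r^2(\gamma^2+2w).\tag{2.10}$$

Because $0\le r^2(\gamma^2+2w)\le g\mathcal M$, it follows that

$$y\mathcal M'\le\sigma,\qquad y(N\mathcal M)'\ge N\sigma.\tag{2.11}$$

Up to a redshift factor, then, $\mathcal M$ increases by the baryonic mass that is crossed. This holds for any static spherical distribution of baryons.

For $s\ll1$, (2.4) gives $D\simeq\sqrt{a_0\mathcal M}/r$. Hence $g\simeq g_b+\sqrt{a_0g_b}$ with $g_b=\mathcal M/r^2$. This is Milgrom's law [3], in the form that also appears for a point mass in [20].

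Equation (2.10) leaves a constant of integration in $\mathcal M$. Around a black hole that constant must be fixed at the horizon, where dust cannot be at rest. We do this next.

## 3 The Black Hole and its Halo

As in [4], all baryons are now inside the hole. A *regular black hole* is a static solution on $r\ge r_h$ such that:

- $y^2$, $S$ and $q$ are $C^1$ near $r_h$, up to the boundary;
- $y^2$ has a simple zero at $r_h$ and is positive outside;
- $S>0$ and $q(r_h)>0$.

We identify solutions that differ by a rescaling of $t$. Define

$$M_b=\frac{k\,r_h}{2K},\qquad v_f^4=a_0M_b,\qquad \epsilon=\sqrt{KD_0r_h}=\sqrt3\,Kv_f^2,\qquad L=\frac{r_h}\epsilon.$$

Sec. 3.2 shows that $M_b$ is the non-dark mass enclosed by the halo, up to a relative error $O(\epsilon)$. All constants in $O(\cdot)$ are absolute. In particular they do not depend on $k$, $r$ or the size of the halo.

**Main result.** *There is an absolute constant $\epsilon_0>0$ such that the following holds whenever $\epsilon\le\epsilon_0$.*

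*(i) The regular black holes of radius $r_h$ in which $\mu$ reaches $1$ form exactly a one-parameter family, labelled by $r_2\in[r_1,\infty]$. The matter is dust for $r_1\le r\le r_2$ and stiff elsewhere. The inner edge is*

$$r_1=\left(\tfrac{1+\sqrt5}{2}\right)^{1/2}L\,\big(1+O(\epsilon)\big),$$

*and the solution inside $r_2$ does not depend on $r_2$.*

*(ii) The horizon is analytic, and the four energy conditions hold on and outside it. For finite $r_2$ the space-time is asymptotically flat. Its mass is finite and tends to infinity with $r_2$.*

*(iii) With $\mathcal E=\epsilon+v_f^2\ln(r/r_1)$, the rotation curve in the dust halo is*

$$v^2=\frac{M_b}r\Big(1+O(\mathcal E+k^{-1})\Big)+\sqrt{a_0M_b}\,\Big(1+O(\mathcal E)\Big).\tag{3.1}$$

*(iv) Linear spherical perturbations have a conserved positive energy. No mode of finite energy grows exponentially.*

### 3.1 Regularity of the Horizon

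At the horizon $n=y|q'|/r^2$ vanishes, so the matter is stiff there. Since $\tau>0$ and $N\mu=0$ at $r_h$, (2.6) gives $q'>0$ everywhere outside.

Put $H=y^2$, $\varphi=y\mu$ and $\lambda=\varphi/H$, so that $\mu^2=\lambda\varphi$. The stiff equations become

$$q'=r^2\nu\lambda,\qquad (rH)'=1-r^2(KD^2+\mu^2\nu),\qquad \varphi'=KD-\left(\tfrac12\lambda\nu_D+r\lambda^2\nu\right)\varphi.\tag{3.2}$$

The data are $H=\varphi=0$ and $q=\beta r_h/K$ at $r_h$, and $\beta>0$ is the only free parameter. Appendix C shows that a regular black hole has $\beta\le2$.

For the moment we treat (3.2) as an auxiliary system and ignore the restriction $\mu\le1$. Write $u=r_h/r$ and $x=\beta^2/K$, so $x\le1/2$. Appendix B shows that for $0<\beta\le2$ there is a unique regular solution. It is analytic at $r_h$, exists for all $r\ge r_h$, and satisfies

$$\begin{aligned}q&=\frac{\beta r_h}K\big(1+O(\epsilon)\big),& 2m&=r_h\big[1+(1-u)(x+O(\epsilon))\big],\\ \lambda&=\frac{\beta\,(1+O(\epsilon))}{1-xu},& \mu^2&=\beta^2\,\frac{1-u}{1-xu}\big(1+O(\epsilon)\big).\end{aligned}\tag{3.3}$$

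It also gives $r\nu/D=O(\epsilon)$, and

$$\partial_\beta(\mu^2)=2\beta+O(\epsilon)\qquad\text{for }|\beta-1|\le\tfrac18,\ r\ge L/2.\tag{3.4}$$

In ingoing coordinates the metric is $-S^2H\,dV^2+2S\,dV\,dr+r^2d\Omega^2$, with $S'/S=r\lambda^2\nu$. The metric and $B$ are therefore analytic across the horizon. So is the Lagrangian, which in the stiff phase is a polynomial in $n^2=Hq'^2/r^4$.

### 3.2 The Inner Edge of the Halo

Define

$$Y=r^2y\mu'=r^2(\tau-\mu g).$$

The halo begins at the first radius $r_1$ where $\mu=1$, and there we must have $Y=0$. We show that exactly one value of $\beta$ allows this.

From (2.8), $r^2\mu g=\lambda(m-r^3\Pi)$. By (3.3),

$$m-r^3\Pi=\tfrac12r_h\big(1+x-2xu+O(\epsilon)\big).$$

Together with (2.3) and (2.4) this gives

$$\frac{2Y}{\beta r_h}=\frac{1-x}{1-xu}-\frac kK\,\mu^2\frac{2+s}{(1+s)^2}+O(\epsilon),\qquad s=\frac{\beta L^2}{r^2}\big(1+O(\epsilon)\big).\tag{3.5}$$

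We also need $Y'$. Differentiating (2.3) in the stiff phase,

$$y(r^2\tau)'=-2\mu^2ry(\ell-1)\gamma+r^2Jn-\mu\nu_DY.\tag{3.6}$$

Combining this with (2.9),

$$\begin{aligned}yY'&=-2\mu^2ry(\ell-1)\gamma+Z,\\ Z&=r^2n(J-\mu^2)+\mu r^2(g^2-2\Pi_\perp)-(\mu\nu_D+g)Y.\end{aligned}\tag{3.7}$$

*Necessity.* Suppose that $\mu$ first reaches $1$ at $r_1$, with $Y(r_1)=0$. By (3.3), $\beta\ge1-O(\epsilon)$. For $r\le L/2$ we then have $s\ge3$. The first term in (3.5) is at least $1/2$, and while $\mu^2\le1+O(\epsilon)$ the second is at most $5/16+O(\epsilon)$. So $Y>0$ there, and $r_1>L/2$.

For $r\ge L/2$ we have $u=O(\epsilon)$ and $\mu=\beta(1+O(\epsilon))$. Hence $\beta=1+O(\epsilon)$.

For any such $\beta$, and $r\ge L/2$, (3.5) reduces to

$$\frac{2Y}{r_h}=\frac kK\left[1-\frac{2+s}{(1+s)^2}\right]+O(\epsilon).\tag{3.8}$$

The bracket has a single, simple zero at $s=(\sqrt5-1)/2$. Thus $Y>0$ at $L/2$, and $Y<0$ for $r\ge2L$.

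On $[L/2,2L]$ the quantities $KD$, $g$ and $\nu_D$ are $O(\epsilon/L)$, and $Y=O(\epsilon L)$, so $Z=O(\epsilon^2)$. The first term of (3.7) is negative and of order $\epsilon$. So $Y$ is strictly decreasing on this interval, and $\mu$ has exactly one critical point, which is its maximum. Therefore

$$F(\beta)\equiv\max_{[L/2,\,2L]}\mu^2=1.$$

*Existence and uniqueness.* The function $F$ is continuous and equals $\beta^2+O(\epsilon)$. By (3.4) it is strictly increasing on $[7/8,9/8]$. So $F=1$ has exactly one root there, and this root is $1+O(\epsilon)$.

For this root the signs found above give $\mu'>0$ on $(r_h,r_1)$, with $\mu=1$ and $Y=0$ at $r_1$. The auxiliary solution is therefore physical on $[r_h,r_1]$. Equation (3.8) gives the value of $r_1$ stated in (i).

At $r_1$ we have $(2+s)/(1+s)^2=1+O(\epsilon)$, so $\gamma=kD-\nu_D/2=\tfrac12kD\,(1+O(\epsilon))$. By (3.3),

$$\mathcal M(r_1)=M_b\big(1+O(\epsilon)\big),\qquad m(r_1)-q(r_1)=M_b\big(1+O(\epsilon)\big).\tag{3.9}$$

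The first relation is the constant left open in Sec. 2.4. The second shows that $M_b$ is the enclosed mass minus the enclosed dark rest mass $q$.

### 3.3 The Rotation Curve

In the dust, $g=D+\gamma$ and $\Pi=D^2/2+w$. The last relation of (2.8) is then $y^2+2ryg+2r^2\Pi=1$. Together with (2.10), this reduces the problem to one first-order equation for $D(r)$:

$$y=\sqrt{1+r^2(g^2-2\Pi)}-rg,\qquad y\,(r^2\gamma)'=-r^2(\gamma^2+2w).\tag{3.10}$$

Conversely, differentiating the quadratic relation and using (3.10) gives $y'=\gamma-D-rD'$. This is the equation $m'=r^2(n+\Pi)$ with $n=yq'/r^2$. So (3.10) solves all the field equations, provided that $n\ge\nu$. The quadratic relation holds at $r_1$ because $Y(r_1)=0$. Hence $m$, $q$, $N$ and $\mu$ match continuously there.

By (3.10), $\mathcal M$ and $D$ decrease outward, so $s<1$. Then (2.4) gives $\gamma\ge5D^2/(12a_0)$, and

$$rD=O(v_f^2),\qquad r\gamma=O(\epsilon),\qquad y=1+O(\epsilon),\qquad s=O(L/r).$$

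Also $\mathcal M'/\mathcal M=O(\epsilon/r)$, so the solution exists for all $r\ge r_1$. Its density is

$$n=\frac D{\ell r}\left[2y(\ell-1)-r\left(\gamma+\frac{2w}\gamma\right)\right]\ge\frac D{3r},\tag{3.11}$$

where we used $7/5\le\ell\le2$. On the other hand $\nu\le kD^2=O(\epsilon)D/r$. So $n>\nu$, and the matter is indeed in the dust phase. By (3.11), $q$ and $m$ grow without bound.

Now (2.11) with $\sigma=0$ gives

$$\frac{N(r_1)}{N(r)}\le\frac{\mathcal M(r)}{\mathcal M(r_1)}\le1,\qquad \ln\frac{N(r)}{N(r_1)}=\int_{r_1}^r\frac gy\,dr=O(\mathcal E).$$

With (3.9), this yields $\mathcal M=M_b(1+O(\mathcal E))$. Next, (2.4) and $v_f^2L=O(M_b/k)$ give

$$rD=\sqrt{a_0\mathcal M}\,\big(1+O(s)\big)=\sqrt{a_0\mathcal M}+O\!\left(\frac{M_b}{kr}\right).$$

Substituting in $v^2=(\mathcal M/r+rD)/y$ proves (3.1).

### 3.4 Halos of Finite Mass

At any $r_2\ge r_1$ we may return to the stiff equations, starting from $\mu=1$ and $Y=0$. Appendix D shows that $\mu<1$ for all $r>r_2$, and that $q$, $m$ and $S$ converge as $r\to\infty$. After rescaling $t$ the solution is asymptotically flat. With Secs. 2.2 and 3.1, this proves (ii).

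There are no other solutions. Any regular black hole in which $\mu$ reaches $1$ agrees with ours up to $r_1$. It then follows (3.10) up to $r_2=\inf\{r>r_1:\mu<1\}$.

Suppose $r_2$ is finite. Then some component of the set $\{\mu<1\}$ starts at $r_2$ or arbitrarily close to it. Appendix D applies at the left end of that component and shows that it extends to infinity. So there is only one such component, and it starts at $r_2$. This proves (i).

### 3.5 Radial Stability

Let $\eta=\delta q(t,r)$. The $tr$ Einstein equation gives $\delta\dot m=y\mu\dot\eta$. We take $\delta m=y\mu\eta$. The remaining time-independent term only changes the mass parameter, and is absent for a growing mode. Then $\delta y=-\mu\eta/r$, and

$$\delta D=\frac\eta{r^2},\qquad \delta n=\frac N{r^2}\left(\frac\eta S\right)'.$$

The equation for $S'/S$ in (2.8) changes only at second order in the velocity. The time-dependent form of (2.6) is therefore, to first order,

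$$\frac{\mu\,\ddot\eta}{N^2r^2n}=\delta\left[(y\mu)'+\frac{\mu^2q'}r-\tau\right]=\frac{(S^2y\,\delta\mu)'}{S^2}-\left(\frac{\mu^2}r\right)'\eta-\delta\tau.\tag{3.12}$$

In the last step we used $\mu q'/r=yS'/S$.

At the edges $r_1$ and $r_2$, (3.12) requires $\delta\mu$ to be continuous. It vanishes in the dust, so it vanishes on both sides. The function $\eta$ may jump there, and the jump fixes the displacement $-[\eta]/[q']$ of the edge.

Multiply (3.12) by $S\dot\eta$, integrate, and use (2.5). This gives the energy

$$E=\frac12\int S\left[\frac{\mu\,\dot\eta^2}{N^2r^2n}+r^2\nu\,\delta\mu^2+\frac{W\eta^2}{r^2}\right]dr,$$

where

$$W=\mu^2\gamma_D+K(1-\mu^2)+2r\mu\mu'.$$

The energy flux is $-N\,\delta\mu\,\dot\eta$, and it vanishes at the edges. In the stiff zones it is bounded by the energy per unit tortoise length. The horizon and infinity are at infinite tortoise distance, so finite-energy perturbations lose nothing there. Hence $E$ is conserved.

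It remains to check that $W>0$:

- For $r<r_1$ this holds because $\mu'\ge0$ and $\mu\le1$.
- In the dust, $W=\gamma_D>0$. Each shell oscillates with $\omega^2=N^2n\gamma_D$.
- For $r>r_2$ it is shown in Appendix D.

So $E$ is positive definite, which proves (iv).

## 4 Summary and Discussion

The action (2.1), with the equation of state (2.2), describes causal matter that obeys all four energy conditions and feels the baryons only through gravity. Every dust halo around a regular black hole with $\epsilon\le\epsilon_0$ has the rotation curve (3.1). Restoring units, for $r\gg\sqrt{GM_b/a_0}$ it gives

$$v^4\simeq GM_ba_0 ,$$

whatever the total dark mass. Adding dark matter moves the outer edge of the halo and leaves the interior unchanged.

The reason is visible in (2.2). The term $D^2/2$ produces a repulsion that cancels the self-gravity of the halo. The term $w\simeq D^3/3a_0$ then has to balance the attraction of the baryons alone. The stiff phase carries the flux to the horizon. Regularity there fixes the one remaining constant, through (3.9). In the dust the stresses are $O(v^2)\rho$ by (3.11), so the halo bends light as ordinary dark matter does, to leading order.

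For $M_b=10^{11}M_\odot$ and $k=100$ the formulas give $v_f\approx200$ km/s, $\epsilon\approx8\times10^{-5}$ and $r_1\approx0.16$ kpc. The logarithmic term in $\mathcal E$ stays below $10^{-5}$ out to the Hubble radius. We have not computed $\epsilon_0$, so these numbers illustrate the scales and are not certified error bounds.

The result has several limits:

- The equation of state was designed for this purpose. We offer no microscopic origin for it and no fit to data.
- The theory also has black holes without a dust halo, namely those with small $\beta$. We have not studied how halos form, or their cosmology.
- The proofs assume spherical symmetry. Non-radial and nonlinear stability are open, as is well-posedness across the phase boundary.
- For extended baryons, (2.10) and (2.11) hold in any dust zone, but we have not proved existence in that case.

## Appendix A: Wave Speeds

The matter action contains no derivatives of the metric. The matter characteristics can therefore be found in a local inertial rest frame. Let the flux point along the first axis, and displace the medium by $\xi$. Keep only the terms with the most derivatives, and drop total derivatives. Then

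$$\frac{\delta n}n=-\nabla\!\cdot\xi-\tfrac12|\dot\xi|^2,\qquad \frac{\delta D}D=-\nabla_\perp\!\cdot\xi_\perp+\tfrac12\left(|\partial_1\xi_\perp|^2-|\dot\xi_\perp|^2\right).$$

Take a plane wave in the direction $(\cos\vartheta,\sin\vartheta,0)$. By (2.5) and $D\nu_D/\nu=1+1/(1+s)$, the squared speeds are the eigenvalues of the form $\mathcal V$ relative to $\mathcal T$, where

$$\mathcal T=\mu n|\xi|^2+D\tau|\xi_\perp|^2,$$

$$\mathcal V=\mu n\left(\xi_1\cos\vartheta-\frac{\xi_2\sin\vartheta}{1+s}\right)^2+JD^2\xi_2^2\sin^2\vartheta+D\tau|\xi_\perp|^2\cos^2\vartheta.$$

In the dust phase the first term of $\mathcal V$ is absent. In both phases $\mathcal V\ge0$, and

$$JD^2-D\tau=\mu^2D(\ell-1)\gamma=\mu^2\nu\,\frac{s(3+s)}{2(1+s)^2}.$$

The Cauchy-Schwarz inequality bounds the square in $\mathcal V$ by $\xi_1^2+\xi_2^2/(1+s)^2$. Using $\mu n\ge\mu^2\nu$,

$$\mathcal T-\mathcal V\ge\mu^2\nu\left[\frac{s(2+s)}{(1+s)^2}-\frac{s(3+s)}{2(1+s)^2}\right]\xi_2^2\ge0.$$

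So all squared speeds lie in $[0,1]$.

## Appendix B: The Inner Region

We treat real $\beta\in(0,2]$ and complex $\beta$ with $|\beta-1|\le1/4$ together. Put $Q=\beta r_h/K$.

*Near the horizon.* Integrate (3.2) from $r_h$, and take as unknowns $q$, $H/(r-r_h)$ and $\varphi/(r-r_h)$. At $r_h$ the second equals $(1-x)/r_h\ne0$.

The right-hand side for $q$ carries a factor $r-r_h$. The other two right-hand sides depend on the last two unknowns only through terms containing $\varphi$, which also carry this factor. On a small interval the system is therefore a contraction in the supremum norm, once $q$ is given a large weight. The same argument works on a small complex disc about $r_h$. The solution is unique, and is analytic in $r$ and $\beta$.

*Continuation.* Assume on an interval $[r_h,r]$ that

$$|q/Q-1|\le\tfrac14,\qquad |\lambda|\le5,\qquad |H|\le2.$$

Then $\mathrm{Re}\,s>0$ and $|s|=O(L^2/r^2)$. Since $KD_0=\epsilon/L$, the function $j=\nu/D=kD_0s/(1+s)$ satisfies

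$$|j|=O\!\left(\frac{\epsilon L}{r^2+L^2}\right),\qquad \int_{r_h}^r|j|\,dr=O\big(\epsilon(1-u)\big).$$

For the integral, use $|j|=O(\epsilon/L)$ when $r\le2r_h$, and $1-u\ge1/2$ otherwise.

We have $r^2\nu=qj$, and both $\nu_D$ and $r\nu$ are $O(|j|)$. So (3.2) reads

$$\frac{q'}q=O(|j|),\qquad \varphi'=\frac{Kq}{r^2}+O(|j|)\,\varphi,\qquad 2m'=\frac{Kq^2}{r^2}+O(|Qj|).$$

Integrating gives the first line of (3.3), and

$$\varphi=\beta(1-u)\big(1+O(\epsilon)\big),\qquad H=(1-u)\big[1-u(x+O(\epsilon))\big].$$

These give the second line of (3.3). Since $|x|\le1/2$, they strictly improve the three assumptions for small $\epsilon$ and keep $H\neq0$. The solution therefore extends to all $r$.

For $r\ge L/2$, the function $\mu^2-\beta^2$ is holomorphic in $\beta$ and is $O(\epsilon)$ on the disc. Cauchy's estimate gives (3.4).

## Appendix C: The Flux on the Horizon is Bounded

Suppose that a regular black hole has $\beta>2$. Let $r_1\le\infty$ be the first radius where $\mu=1$, and work on $r\le\min(r_1,10r_h)$. Normalize $S(r_h)=1$, so that $S\ge1$. Define

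$$\zeta=\int_{r_h}^r\frac{S\,dr}{r^2},\qquad \chi=N^2(1-\mu^2),\qquad \Theta=r^2N(g-\mu\tau).$$

By (2.7), $d\chi/d\zeta=2\Theta$. At the horizon $\chi=0$ and $\Theta\le r_h/2$. Equations (2.6), (2.9) and (3.6) give

$$\frac1{r^4}\frac{d\Theta}{d\zeta}=\mu n(1-J)+2\Pi_\perp-\tau^2+\frac{2\mu^3y(\ell-1)\gamma}r+\mu^2\nu_D(\tau-\mu g).$$

Here $J\ge1$, $\Pi_\perp\le D\tau$ and $2(\ell-1)\gamma\le\nu_D\le kD_0$. Also $g>0$, by (2.9). So the right-hand side is at most

$$2D\tau-\tau^2+kD_0\left(\tau+\frac1r\right).$$

Since $q$ increases, $s\ge1/(50\epsilon^2)$. Therefore $\tau=KD(1+O(\epsilon^2))$, and the last term is $O(\epsilon^2)K^2D^2$. As $K\ge8$, the whole expression is at most $-\tfrac23K^2D^2$. Thus

$$\frac{d^2\chi}{d\zeta^2}\le-\tfrac43\beta^2r_h^2 .$$

A strictly concave function with $\chi(0)=0$ cannot have a double zero at $r_1$. So $r_1>10r_h$. At $r=10r_h$ we have $r_h\zeta\ge9/10$ and

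$$0<\chi\le r_h\zeta-\tfrac23\beta^2(r_h\zeta)^2 .$$

This gives $\beta^2<5/3$, a contradiction.

## Appendix D: The Outer Region

We start the stiff equations at $r_2$ with

$$\mu=1,\qquad Y=0,\qquad s<1,\qquad kq+m=O(\epsilon r_2).$$

By Sec. 3.3 these conditions hold at every point of the dust halo. A subscript 2 denotes a value at $r_2$. Put $z=r_2/r$ and $\Delta=1-\mu^2$. Note that $\mathcal M_2\le kq_2=O(\epsilon r_2)$.

*The matter stays stiff.* Assume on an interval $[r_2,r]$ that

$$0\le-Y\le4\mathcal M_2,\qquad \mu\ge\tfrac12,\qquad y\ge\tfrac12,\qquad q\le2q_2 .$$

Then $\mu\le1$, $q'/q\le2kq/r^2$ and $m'\le Kq^2/r^2$. Integrating these and $\mu'=Y/(r^2y)$ gives

$$q=q_2\big(1+O(\epsilon)\big),\qquad y=1+O(\epsilon),\qquad \Delta=O(\mathcal M_2/r_2)=O(\epsilon).$$

The flux density $D$ decreases, so $s<1$ and $7/5\le\ell\le2$. Hence

$$\big(1-O(\epsilon)\big)\mathcal M_2z^4\le r_2^2\gamma\le\big(1+O(\epsilon)\big)\mathcal M_2z^{14/5}.\tag{D.1}$$

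From $\mu g=\tau-Y/r^2$ and (2.3) we get $g=D+O(\mathcal M_2/r^2)$. The quantities $g$, $KD$ and $\nu_D$ are all $O(\epsilon r_2/r^2)$. Moreover

$$J-\mu^2\le\frac{2\gamma}D+K\Delta,\qquad 2\Pi_\perp=D^2+O(D\gamma+kD^2\Delta).$$

Each of the three terms of $Z$ in (3.7) is therefore $O(\epsilon\mathcal M_2r_2/r^2)$.

Now integrate (3.7) using (D.1). The term $Z$ contributes $O(\epsilon)\mathcal M_2(1-z)$. The first term contributes to $-Y$ at least $(\tfrac25-O(\epsilon))\mathcal M_2(1-z^2)$ and at most $(\tfrac52+O(\epsilon))\mathcal M_2$. Thus

$$\tfrac13\mathcal M_2(1-z)\le-Y\le3\mathcal M_2,\qquad \Delta\ge\frac{\mathcal M_2(1-z)^2}{6r_2}.\tag{D.2}$$

The assumptions hold just outside $r_2$, because $Y'(r_2)<0$, and they have been strictly improved. So they hold for all $r>r_2$, and $\mu<1$ there. Finally, $q'$ and $m'$ decay like $r^{-2}$ and $S'/S$ like $r^{-3}$. Hence $q$, $m$ and $S$ converge.

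*Positivity of $W$.* By (D.2), $|2r\mu\mu'|\le7\mathcal M_2/r$. In what follows $c_1>0$ denotes an absolute constant.

For $z\ge\sqrt\epsilon$, (D.1) and $q_2=O(\epsilon r_2)$ give

$$\gamma_D\ge\frac\gamma D\ge\frac{\mathcal M_2z^2}{2q_2}\ge\frac{c_1\mathcal M_2}{\sqrt\epsilon\,r}.$$

For $z\le\sqrt\epsilon$, (D.2) gives $\Delta\ge c_1\mathcal M_2/(\sqrt\epsilon\,r)$. In both ranges the positive terms of $W$ dominate for small $\epsilon$, so $W>0$.
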